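# Exact local level statistics and time-resolved selectively excited fluorescence in disordered exciton chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the line shape of selectively excited fluorescence for one-dimensional excitons with white-noise disorder, without assumptions about the localized states. The derivation rests on the exact joint distribution of any number of levels and their wave functions. To first order in the exciton-phonon scattering, the time-integrated red-shifted band is given in closed form by Airy functions. After division by the phonon spectral density, neither this band nor the early-time band vanishes at the laser frequency.

---

The low-temperature optics of molecular aggregates, conjugated polymers and quantum wires is governed by localized excitons near the band edge and in the Lifshits tail below it [1]. Distant states have independent energies, whereas overlapping states are correlated. These local correlations control relaxation but are hidden in the absorption spectrum [2]. They have been probed by near-field spectroscopy and resonant Rayleigh scattering [3].

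Malyshev, Malyshev and Knoester proposed selectively excited fluorescence as another probe [4]. They kept only doublets of a nodeless (S) and a one-node (P) state, and replaced matrix elements by typical values. The early-time band then becomes the phonon spectral density times a spacing distribution $P_{\rm SP}$, which is obtained numerically with selection thresholds and vanishes at zero spacing. Steady-state experiments were later analyzed with the same product [5].

Exact results for white noise cover single levels at all energies [6,7]. Correlations between two levels are known asymptotically: high in the band [8], deep in the tail [9], and at small spacing from hybridization arguments [10]. The absorption band lies between the first two regimes. In this Letter we find the joint distribution of levels and wave functions at all energies, and use it to replace the product formula of Ref. [4] by an exact one.

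Our model is the band-edge form of a Frenkel chain with nearest-neighbor coupling $-J$ and Gaussian site disorder $\Delta\ll J$. With length in units of $\ell=(2J^2/\Delta^2)^{1/3}$ sites, and energy counted from the band edge in units of $J/\ell^2$,

$$H=-\frac{d^2}{dx^2}+V(x),\qquad \langle V(x)V(y)\rangle=2\delta(x-y).\tag{1}$$

Dipolar coupling is discussed below. The spectrum is pure point, with exponentially localized eigenfunctions $\psi_\nu$ [7]. Put $w(E)={\rm Bi}(-E)+i\,{\rm Ai}(-E)$. The integrated density of states $N$ and the amplitude decay length $\xi$ are given by [1,6]

$$\frac{w'}{w}=-\frac1\xi+i\pi N,\qquad \frac1N=\pi^2|w|^2=\sqrt\pi\int_0^\infty\frac{dq}{\sqrt q}\,e^{-Eq-q^3/12}.\tag{2}$$

The density of states is $\rho=N'=2N/\xi$. At any fixed $E$ there is almost surely one solution $\varphi$, up to a factor, that decays as $x\to-\infty$. It grows exponentially as $x\to+\infty$.

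We use the zero-temperature kinetics of Ref. [4]. State $\nu$ radiates at the rate $\gamma_\nu=\gamma_0F_\nu$, where $F_\nu=(\int\psi_\nu dx)^2$. Downward scattering has the rate $W_{\nu\mu}=S(E_\mu-E_\nu)I_{\mu\nu}$, where $S$ is the phonon spectral density and $I_{\mu\nu}=\int\psi_\mu^2\psi_\nu^2dx$. After a pulse at energy $E_l$,

$$\dot P_\nu=-\gamma_\nu P_\nu+\sum_\mu(W_{\nu\mu}P_\mu-W_{\mu\nu}P_\nu),\qquad P_\nu(0)=R_0F_\nu\,\delta(E_l-E_\nu).$$

The spectrum is $\langle\sum_\nu\gamma_\nu P_\nu\delta(E-E_\nu)\rangle$ per unit length. To first order in $W$, its part at $\omega=E_l-E>0$ is, by translation invariance,

$$I_{\rm red}(E,t)=\frac{R_0}{\gamma_0}S(\omega)\,\mathcal C[p_t],\qquad
\mathcal C[\Phi]=\Big\langle\sum_{\mu\ne\nu}\psi_\mu(0)^2\psi_\nu(0)^2\,\Phi\;\delta(E_l-E_\mu)\delta(E-E_\nu)\Big\rangle,\tag{3}$$

with $p_t=\gamma_\mu\gamma_\nu\int_0^te^{-\gamma_\mu s-\gamma_\nu(t-s)}ds$. At short times $p_t\simeq\gamma_\mu\gamma_\nu t$. Also, $\int_0^\infty p_t\,dt=1$ unless a state is dark, which we exclude below. Hence

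$$\partial_tI_{\rm red}(E,0)=R_0\gamma_0S(\omega)\,K,\qquad \int_0^\infty I_{\rm red}\,dt=\frac{R_0}{\gamma_0}S(\omega)\,C,\tag{4}$$

where $K=\mathcal C[F_\mu F_\nu]$ and $C=\mathcal C[1]$. The first relation holds at any scattering strength, since each further power of $W$ brings another power of $t$. In the second, which also describes steady-state excitation, the oscillator strengths have canceled.

The difficulty in Eq. (3) is that the disorder must have levels at two prescribed energies. We remove this condition by inserting the levels. Take an unconditioned $V$ and its left-decaying solutions $\varphi_j$ at distinct energies $E_1,\dots,E_n$. For real parameters $\tau_j$ define

$$f_j=e^{\tau_j/2}\varphi_j,\quad M_{jk}(x)=\int_{-\infty}^xf_jf_k,\quad \tilde V=V-2[\ln\det(1+M)]'',\quad \Psi=(1+M)^{-1}f.\tag{5}$$

This is the double commutation transformation [11]. The potential $\tilde V$ has exactly the levels of $V$ and the new levels $E_j$, whose normalized eigenfunctions are the $\Psi_j$. Inserting the levels one at a time gives the same result. The underlying Wronskian identities also hold for white noise.

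Our central result is that, for every nonnegative functional $\Phi$ that is even in each wave function,

$$\boxed{\Big\langle\sum_{\nu_1,\dots,\nu_n\ {\rm distinct}}\Phi(V;\psi_{\nu_1},\dots,\psi_{\nu_n})\prod_j\delta(E_j-E_{\nu_j})\Big\rangle=\prod_jN(E_j)\int_{\mathbb R^n}d^n\tau\,\big\langle\Phi(\tilde V;\Psi_1,\dots,\Psi_n)\big\rangle.}\tag{6}$$

This is an identity between densities in the energies. The normalization of $\varphi_j$ is immaterial, since it only shifts $\tau_j$. For $E_1=E$ and $E_2=E_l$ we obtain the line shape

$$I_{\rm red}(E,t)=\frac{R_0}{\gamma_0}S(\omega)N(E)N(E_l)\int d^2\tau\,\big\langle\Psi_1(0)^2\Psi_2(0)^2\,p_t\big\rangle,\tag{7}$$

where $p_t$ is evaluated with $F_j=(\int\Psi_jdx)^2$. No eigenvalue condition or selection rule remains. Equation (6) has the form of Mecke's identity for Poisson points [12]. Its proof is in the spirit of the Brownian Burke theorem [13] and of the invariance of white noise under the Korteweg–de Vries flow [14].

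We prove Eq. (6) in three steps. The first concerns a single energy. Let $\phi$ be any real solution of $-\phi''+U\phi=E\phi$, and let $b>0$ be any primitive of $\phi^2$. Substituting $\phi=\alpha\sqrt b$, so that $(\ln b)'=\alpha^2$, gives

$$\alpha''+2\alpha^2\alpha'+E\alpha+\tfrac14\alpha^5=U\alpha.\tag{8}$$

Put $U^*=U-2(\ln b)''=U-4\alpha\alpha'$. Writing Eq. (8) in terms of $U^*$ only reverses the sign of its second term. Thus $\alpha(-x)$ solves Eq. (8) with the potential $U^*(-x)$.

For $U=V$, Eq. (8) is a Langevin equation in the "time" $x$. With $v=\alpha'$, its generator is

$$\big[v\partial_\alpha-(E\alpha+\tfrac14\alpha^5)\partial_v\big]+\alpha^2(\partial_v^2-2v\partial_v).$$

Consider the density $\Pi=N\exp(-v^2-E\alpha^2-\alpha^6/12)$, which is normalized by Eq. (2). With respect to $\Pi$, the bracket is antisymmetric and odd under $v\to-v$, while the last term is symmetric and even. So $\Pi$ is stationary, and in the stationary state $\alpha(x)$ and $\alpha(-x)$ have the same law.

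Up to its sign, the stationary process is $\alpha_0=\varphi/\sqrt m$, where $m(x)=\int_{-\infty}^x\varphi^2$. To see this, start Eq. (8) at $x=0$ from $\Pi$, independently of $V$. The corresponding $\phi$ is almost surely a nonzero multiple of $\varphi$ plus a solution decaying at $+\infty$. Therefore $(\alpha,\alpha')$ approaches $\pm(\alpha_0,\alpha_0')$. Both laws are independent of $x$, so they coincide.

Two facts follow. The variables $z=\varphi'(0)/\varphi(0)$ and $q=\alpha_0(0)^2$, for which $v=\alpha(z-q/2)$, have the density

$$\Pi(z,q)=N\,e^{Q(z-q)-Q(z)},\qquad Q(z)=Ez+z^3/3,\quad q>0.\tag{9}$$

Moreover, $V^*=V-2(\ln m)''$ drives the reversed process. It is therefore white noise, and its restriction to $x<0$ is independent of $(z,q)$. That restriction and $(z,q)$ are jointly independent of $V$ on $x>0$.

The second step is Eq. (6) for $n=1$. We encode a potential $U$ with a normalized eigenfunction $\psi$ at energy $E$ as follows. With $b_-=\int_{-\infty}^x\psi^2$ and $b_+=\int_x^\infty\psi^2$, put

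$$z=\frac{\psi'(0)}{\psi(0)},\qquad q_\pm=\frac{\psi(0)^2}{b_\pm(0)},\qquad U_\pm=U-2(\ln b_\pm)''\ \ {\rm on}\ \ \pm x>0.$$

These data determine $U$. On the left, one solves the reversed Eq. (8) with potential $U_-$ from the initial data $(z,q_-)$, and sets $U=U_-+4\alpha\alpha'$. The right side is the mirror image. It thus suffices to compare the distributions of the data on the two sides of Eq. (6). We may weight both sides by $\psi(0)^2$, which is almost surely nonzero.

On the left side of Eq. (6) we use the standard matching identity [1,6,7]

$$\sum_\nu\psi_\nu(0)^2\delta(E-E_\nu)=\delta(z_-+z_+).$$

Here $z_-$ is the variable $z$ of Eq. (9) and $z_+$ is its independent mirror image. The identity follows in a large box from $\partial_E(z_-+z_+)=-1/\psi_\nu(0)^2$ at a level. By the first step, $U_\pm$ are independent white noises, independent of $(z,q_-,q_+)$. The latter variables have the density $\Pi(z,q_-)\Pi(-z,q_+)$.

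On the right side, Eq. (5) gives $b_-=M/(1+M)$ and $b_+=1/(1+M)$. Hence $U_-=V^*$ and $U_+=V$. These are again independent white noises, independent of the data $(z_0,q_0)$ of $\varphi$. With $s=b_-(0)\in(0,1)$,

$$\Psi(0)^2d\tau=q_0\,ds,\qquad q_-=(1-s)q_0,\qquad q_+=sq_0,\qquad z=z_0-q_+.$$

Since $q_0\,dq_0\,ds=dq_-dq_+$, the density is $N\,\Pi(z+q_+,q_-+q_+)$. Because $Q$ is odd, both densities equal $N^2e^{Q(z-q_-)-Q(z+q_+)}$. This proves the case $n=1$.

The third step is induction. Apply the case $n=1$ to the sum over $\nu_n$, treating the other sums as part of $\Phi$. The remaining levels of $\tilde V$ are those of the unconditioned $V$, to which the case $n-1$ applies. The successive insertions compose to Eq. (5). This completes the proof.

We record two consequences. Since $(\ln m)'=\alpha_0^2$ is stationary and ergodic, with mean $\langle q\rangle=\rho/N=2/\xi$,

$$m(x)=m(0)\,e^{2x/\xi+o(|x|)}.\tag{10}$$

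The maximal ergodic inequality, applied to block averages of $\alpha_0^2$, makes the error locally uniform in $E$, in probability. Next, for $n=1$ the transition dipole is $e^{\tau/2}\int\varphi\,dx/(1+e^\tau m)$. As $m$ increases strictly, this integral is the Stieltjes transform of a nonzero measure, so its zeros in $\tau$ are isolated. Almost surely, therefore, no state is dark.

We now evaluate the time-integrated band. Let $G_j=1/(z_{j-}+z_{j+})$ be the Green function at $x=0$ for the nonreal energy $\zeta_j$. By independence of the two half-lines,

$$\langle G_1G_2\rangle=\iint\chi^2\,du_1du_2,\qquad \chi=\langle e^{-u_1z_1-u_2z_2}\rangle,$$

where $u_j$ runs from $0$ to $i\infty\,{\rm sgn\,Im}\,\zeta_j$. Stationarity under $z_j'=V-\zeta_j-z_j^2$ gives

$$\Big[\sum_ju_j(\partial_{u_j}^2+\zeta_j)+(u_1+u_2)^2\Big]\chi=0.\tag{11}$$

This equation separates in coordinates familiar from the Gaudin model [15]: the zeros $\lambda_{1,2}$ of $h(\lambda)=1-\sum_ju_j/(\lambda-\zeta_j)$. They never cross the real axis, where ${\rm Re}\,h\ge1$. Differentiating $h(\lambda_a)=0$ once and twice gives

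$$\sum_ju_j\,\partial_{u_j}\lambda_a\,\partial_{u_j}\lambda_b=\frac{\delta_{ab}}{h'(\lambda_a)},\qquad \sum_ju_j\,\partial_{u_j}^2\lambda_a=0.$$

The residues of $\lambda/h$ give $\sum_a\lambda_a/h'(\lambda_a)=\sum_ju_j\zeta_j+(u_1+u_2)^2$. The operator in Eq. (11) is therefore $\sum_ah'(\lambda_a)^{-1}(\partial_{\lambda_a}^2+\lambda_a)$, and a solution is [16]

$$\chi=\frac{w(\lambda_1)\,w(\lambda_2)}{w(\zeta_1)\,w(\zeta_2)}.\tag{12}$$

In the lower half-plane, $w(\lambda)$ here means $\overline{w(\bar\lambda)}$.

To identify Eq. (12) with the true $\chi$, we first note that both are smooth and rapidly decreasing. For Eq. (12), the dispersion relation for $\Omega=w'/w$ gives $\ln|\chi|=-\int N(\lambda)\ln|h(\lambda)|\,d\lambda$, where $|h|\ge1+c(|u_1|+|u_2|)/(1+\lambda^2)$ with $c>0$. For the true $\chi$, we use

$$\frac{1+|z|^2}{|{\rm Im}\,z|}\le\frac{|\varphi(0)|^2+|\varphi'(0)|^2}{|{\rm Im}\,\zeta|\int_{-1}^0|\varphi|^2},$$

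whose right side has all moments by Gronwall's inequality on a unit interval. The two functions agree on the axes, where Eq. (11) is Airy's equation. Multiply the equation for their difference $\delta\chi$ by $\overline{\delta\chi}/|u_1u_2|$, integrate by parts, and take the real part:

$$\iint\Big[\sum_j|u_j\,{\rm Im}\,\zeta_j|+|u_1+u_2|^2\Big]\,|\delta\chi|^2\,\frac{|du_1du_2|}{|u_1u_2|}=0.$$

Hence $\delta\chi=0$.

The Jacobian is $du_1\wedge du_2=(\lambda_1-\lambda_2)\,d\lambda_1\wedge d\lambda_2/(\zeta_1-\zeta_2)$. Primitives of $w^2$ and $\lambda w^2$ are $B_0=-w^2\Omega'$ and $B_1=-w^2(\lambda\Omega'+\Omega)/3$. So $\chi^2du_1\wedge du_2$ is a constant times the differential of $B_1(\lambda_1)\,dB_0(\lambda_2)+B_1(\lambda_2)\,dB_0(\lambda_1)$. On each axis one zero stays at the corresponding $\zeta_j$, and Stokes' theorem yields

$$3\langle G_1G_2\rangle=\Omega'(\zeta_1)\Omega'(\zeta_2)+\frac{\Omega(\zeta_1)\Omega'(\zeta_2)-\Omega'(\zeta_1)\Omega(\zeta_2)}{\zeta_1-\zeta_2}.$$

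Across the real axis $\Omega$ jumps by $2\pi iN$. Taking the jump in both variables gives $C$, and thus

$$\boxed{\int_0^\infty I_{\rm red}(E,t)\,dt=\frac{R_0}{3\gamma_0}\,S(E_l-E)\,\rho(E_l)\rho(E)\left[1+\frac{\xi(E_l)-\xi(E)}{2(E_l-E)}\right].}\tag{13}$$

Since $d\langle q\rangle/dE=-{\rm Var}\,q<0$, the length $\xi$ increases with $E$. Therefore $C>\rho(E_l)\rho(E)/3$ at every spacing. At zero spacing $C/\rho^2=\langle q^2\rangle/(3\langle q\rangle^2)$, which equals $2/3$ at the bare band edge.

Equation (13) also holds for the dipolar chain of Ref. [4], with $H_{nm}=-J/|n-m|^3$, as $\Delta\to0$ at any fixed scaled spectral resolution. One only replaces $J$ by $J\ln\ell$ in both units. Equation (4) applies to a finite chain, because having a dark state is a nontrivial polynomial condition on the site energies. It remains to show that $C$ converges.

The dispersion is $2J\sum_{r\ge1}(1-\cos kr)/r^3\simeq Jk^2\ln(1/|k|)$. In scaled units it tends to $k^2$ and exceeds $c\min(k^2,|k|^{3/2})$. The free heat kernel is thus positive, normalized, $O(\beta^{-2/3})$ for bounded $\beta$, and convergent to that of $-d^2/dx^2$.

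Now expand $\langle e^{-\beta_1H}(0,0)\,e^{-\beta_2H}(0,0)\rangle$ in the disorder. Order $2n$ has $(2n-1)!!$ pairings, each with $2n+2$ kernels. The $n$ kernels that first reach a summed position sum to one, and we bound the others by their maxima. The integrals over $\beta$ then bound this order by ${\rm const}^n/(n!)^{1/3}$, uniformly in $\Delta$. So the series converges to its white-noise value. It is the double Laplace transform of $C$ together with the terms $\mu=\nu$, which lie at $E=E_l$. The claim follows.

We return to the model (1) and ask whether the early-time kernel $K$ vanishes at zero spacing, as the product formula of Ref. [4] implies. As $K$ is symmetric, we may fix $E_1=E_l$ and let $E_2\to E_1$. Put

$$r=M_{12}/M_{11},\qquad g=f_2-rf_1,\qquad Y=M_{22}-r^2M_{11}=\int_{-\infty}^xg^2.$$

Here $g$ is the left-decaying solution at $E_2$ in the white noise $V^*$. Equation (5) becomes

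$$\Psi_1=\frac{(1+Y)f_1-rM_{11}g}{Z},\quad \Psi_2=\frac{rf_1+(1+M_{11})g}{Z},\quad Z=(1+M_{11})(1+Y)+r^2M_{11}.\tag{14}$$

Write $e^{\tau_1/2}=e^{\tau/2}\cos\theta$ and $e^{\tau_2/2}=e^{\tau/2}\sin\theta$, and normalize $\varphi_2$ so that $r(0)=\tan\theta$.

By Eq. (10) and uniqueness of the decaying solution, $\varphi_2\to\varphi_1$ in $L^2(-\infty,0)$. So $\epsilon^2=Y(0)\to0$ in probability. Up to factors $e^{o(|x|)}$, Eq. (10) gives $M_{11}\sim e^{2x/\xi}$ and $Y\sim\epsilon^2e^{2x/\xi}$. To the same accuracy, $r'=f_1g/M_{11}$ gives $r-\tan\theta=O(\epsilon)$. Substitution in Eq. (14) yields

$$\Psi_1\simeq\psi_a\cos\theta-\psi_b\sin\theta,\qquad \Psi_2\simeq\psi_a\sin\theta+\psi_b\cos\theta.\tag{15}$$

Here $\psi_a$ is the one-level function (5) with parameter $\tau$, and $\psi_b=g\cos\theta/(1+Y\cos^2\theta)$ lies far to its right. The omitted terms are of the forms $Yf_1/Z$, $g/Z$ and $O(\epsilon)\psi_{a,b}$, and have $L^1$ norm at most $\epsilon^{1-o(1)}$. Thus Mott's hybridized pairs [10] follow from Eq. (6).

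The weight in Eq. (7) tends to $\psi_a(0)^4\sin2\theta\,d\tau\,d\theta$. Both $\psi_a$ and $\psi_b$ are unchanged by $\theta\to\pi/2-\theta$. Averaged over these two angles, $F_1F_2$ becomes

$$\tfrac14(F_a^2+F_b^2)\sin^22\theta+\tfrac12F_aF_b\,(3\cos^22\theta-1).$$

Keep only the term in $F_a^2$ and the range $\cos^22\theta\ge1/3$. The angular integral is $1/6-2/(9\sqrt3)>1/27$. Fatou's lemma and Eq. (6) for $n=1$ now give

$$\liminf_{E\to E_l}K\ \ge\ \frac{N(E_l)}{27}\Big\langle\sum_\nu\psi_\nu(0)^4F_\nu^2\,\delta(E_l-E_\nu)\Big\rangle>0.\tag{16}$$

The early-time kernel therefore has no repulsion zero at any laser energy. A pronounced dip remains possible in the blue wing, where $F_\nu$ is small.

Finally, we evaluate the time dependence in the Lifshits tail. Let $E=-\kappa_1^2$ and $E_l=-\kappa_2^2$ tend to $-\infty$ at fixed $\eta=(\kappa_1-\kappa_2)/(\kappa_1+\kappa_2)$. The density (9) concentrates at $z=\kappa_j$, $q=2\kappa_j$, and the noise becomes negligible on the scale $1/\kappa_j$. Hence $\varphi_j\to e^{\kappa_jx}$. With $y_j=M_{jj}=e^{2\kappa_j(x-x_j)}$, Eq. (5) tends to

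$$\Psi_1=\frac{\sqrt{2\kappa_1y_1}\,(1+\eta y_2)}{Z},\quad \Psi_2=\frac{\sqrt{2\kappa_2y_2}\,(1-\eta y_1)}{Z},\quad Z=1+y_1+y_2+\eta^2y_1y_2,\tag{17}$$

and $N\,d\tau_j\simeq\rho\,dx_j$. These are the two-instanton states of Ref. [9]. They form an SP doublet.

Their total weight, in units of $\rho(E_l)\rho(E)$, is

$$\int_0^\infty\!\!\int_0^\infty\frac{(1+\eta y_2)^2(1-\eta y_1)^2}{Z^4}\,dy_1dy_2=\frac13.$$

This equals the tail limit of Eq. (13), so no weight is lost in the limit. The dipoles converge too. Indeed, $\int_{-\infty}^x\Psi_2^2\le M_{22}$ and $\int_x^\infty\Psi_2^2\le1/Y$, with analogous bounds for $\Psi_1$. These tails decay uniformly, by the maximal inequality and $\langle|q/2\kappa-1|\rangle\to0$. Since $p_t$ is continuous and bounded by $2/(et)$, Scheffé's lemma gives, at fixed $\gamma_0t/\kappa_1>0$,

$$I_{\rm red}(E,t)\simeq\frac{R_0}{\gamma_0}S(\omega)\,\rho(E_l)\rho(E)\int dX\,I_{12}\,p_t,\qquad X=x_1-x_2,\tag{18}$$

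with all matrix elements taken from Eq. (17). In terms of the tail absorption $A=\pi^2\rho/2\kappa$, the early-time form of Eq. (18) is

$$I_{\rm red}\simeq R_0\gamma_0t\,S(\omega)A(E_l)A(E)\,\Gamma(\eta),\qquad \Gamma=\frac{4\kappa_1\kappa_2}{\pi^4}\int dX\,I_{12}F_1F_2.\tag{19}$$

For $\eta\to0$, Eq. (15) applies with $F_a=F_b$. Then $F_1F_2=F_a^2\cos^22\theta$ with $\cos2\theta$ uniformly distributed, so $\Gamma(0)=1/9$. For $\eta\to1$, $\Psi_2$ is a broad hyperbolic secant that changes sign at the narrow state $\Psi_1$. With $\sin\vartheta=\tanh\kappa_2X$,

$$\Gamma(1)=\frac16\int_{-\pi/2}^{\pi/2}\Big(\frac{2\vartheta}{\pi}\Big)^2\cos\vartheta\,d\vartheta=\frac13\Big(1-\frac8{\pi^2}\Big)\approx0.063.$$

Relative to the absorption, the kernel is thus larger at zero spacing than at large spacing.

The results admit independent checks. High in the band $\xi\simeq4E$, and Eq. (13) gives $C=\rho(E_l)\rho(E)$, in agreement with Ref. [8]. In the tail it gives the factor $1/3$ of Ref. [9]. At arbitrary energy, the pairs (15) carry the weight $N^2\langle q^2\rangle\int_0^1s(1-s)\,ds=N^2\langle q^2\rangle/6$, and their mirror images carry the same. The sum is exactly the zero-spacing value of $C$, whose evaluation did not use Eq. (6).

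In summary, we have obtained the joint distribution of any number of localized states in a white-noise chain, and from it the time-resolved line shape (7). Level repulsion pushes nearly degenerate states apart in space, but hybridization preserves their overlap. As a result, any zero of the red-shifted band at the laser frequency comes from the phonon spectral density. Once the absorption band has fixed the band edge and the energy unit, Eq. (13) determines the shape of $S(\omega)$ from a single spectrum. Spectra at other laser energies then test the model without further parameters.

We close with the range of validity. Apart from the initial slope, the line shapes are of first order in $W/\gamma$. For a Debye bath this ratio scales as $\ell^{-8}$ and is small at weak disorder, but it is of order one for the P states simulated in Ref. [4]. The phonon side band must be subtracted separately [5]. At finite times outside the tail, Eq. (7) still contains a disorder average. For dipolar coupling we have established only Eq. (13), and the limit is approached logarithmically slowly.

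---

[1] I. M. Lifshits, S. A. Gredeskul, and L. A. Pastur, *Introduction to the Theory of Disordered Systems* (Wiley, New York, 1988).

[2] A. V. Malyshev and V. A. Malyshev, Phys. Rev. B **63**, 195111 (2001).

[3] F. Intonti *et al.*, Phys. Rev. Lett. **87**, 076801 (2001); V. Savona and R. Zimmermann, Phys. Rev. B **60**, 4928 (1999).

[4] A. V. Malyshev, V. A. Malyshev, and J. Knoester, Phys. Rev. Lett. **98**, 087401 (2007).

[5] R. Augulis *et al.*, arXiv:1012.2805.

[6] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); B. I. Halperin, Phys. Rev. **139**, A104 (1965). For the distribution of single-state oscillator strengths, see Phys. Rev. B **67**, 205302 (2003).

[7] L. Dumaz and C. Labbé, arXiv:2102.09316; arXiv:2212.04862.

[8] L. P. Gor'kov, O. N. Dorokhov, and F. V. Prigara, Sov. Phys. JETP **57**, 838 (1983).

[9] R. Hayn and W. John, Nucl. Phys. B **348**, 766 (1991); G. M. Falco, A. A. Fedorenko, and I. A. Gruzberg, arXiv:1708.07163.

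[10] N. F. Mott, Philos. Mag. **17**, 1259 (1968); D. A. Ivanov, M. A. Skvortsov, P. M. Ostrovsky, and Ya. V. Fominov, Phys. Rev. B **85**, 035109 (2012).

[11] F. Gesztesy and G. Teschl, Proc. Am. Math. Soc. **124**, 1831 (1996).

[12] J. Mecke, Z. Wahrscheinlichkeitstheorie verw. Geb. **9**, 36 (1967).

[13] N. O'Connell and M. Yor, Stoch. Proc. Appl. **96**, 285 (2001).

[14] J. Quastel and B. Valkó, Commun. Math. Phys. **277**, 707 (2008); R. Killip, J. Murphy, and M. Visan, Invent. Math. **222**, 203 (2020).

[15] E. K. Sklyanin, J. Sov. Math. **47**, 2473 (1989).

[16] Equation (12) is a continuum counterpart of the Dirichlet-process description of certain random Jacobi matrices by F. Nakano, H. D. Trinh, and K. D. Trinh, arXiv:2601.13674. The stationary density at one complex energy, which corresponds to $\zeta_2=\bar\zeta_1$, is given by Y. V. Fyodorov, arXiv:2611.21067.
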